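\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Var}{Var}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bz}{{\bf z}}
\newcommand{\bT}{{\bf T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bZ}{\overline{\mathcal Z}}
\newcommand{\one}{{\bf 1}}

\title{A short proof of the scaling limit of general Dirichlet
$\Xi$-coalescents and of their frequency spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

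\begin{document}
\maketitle

\section*{Abstract}
Gonz\'alez Casanova, Mir\'o Pina, Schertzer and Siri-J\'egousse proved that the
rescaled multidimensional block counting process of a general Dirichlet
coalescent converges to the unique solution of a martingale problem, and they
deduced the asymptotics of the Site Frequency Spectrum. We give a short and
self-contained proof under the same assumptions. A configuration of blocks is
encoded by the mean number of blocks met by a random subsample. In these
coordinates, the limiting coagulation operator is a $1$-Lipschitz function of one
real variable. The errors made at successive merging events therefore add up
without being amplified, and an elementary urn estimate finishes the proof. We
obtain a coupling under which the convergence is uniform on bounded time
intervals, so that it holds in the $J_1$ topology as well as in the $M_1$
topology of the original statement.

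\section{Introduction}

\subsection{General Dirichlet $\Xi$-coalescents}

Let $(R(k);k\in\N)$ be non-negative numbers and let $m$ be a probability measure
on $(0,\infty)$. The general Dirichlet coalescent of \cite{GMSS} is the
$\Xi$-coalescent \cite{S} in which, for each $k$, the following \emph{$k$-event}
takes place at rate $R(k)$. Draw independent weights $w_1,\dots,w_k$ with law $m$
and put $s_k:=w_1+\dots+w_k$. Given the weights, throw the current blocks
independently into $k$ boxes, box $j$ being chosen with probability $w_j/s_k$.
Then merge the blocks that share a box. The hypotheses of \cite{GMSS}, which we
keep throughout, are the following.

\begin{assumption}\label{ass}
\begin{enumerate}
\item $R(k)\sim\rho k^{-\alpha}$ as $k\to\infty$, for some $\rho>0$ and
$\alpha\in(0,1)$.
\item The measure $m$ has a finite second moment.
\end{enumerate}
\end{assumption}

Multiplying the weights by a constant does not change the model, so we take
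$\E(w_1)=1$. We write $\Gamma$ for a variable with law $m$, and
$\gamma:=\E(\Gamma^2)$.

Start the coalescent from a partition of $n$ individuals. Let $\hat\mu^n_t(i)$ be
the number of blocks of size $i$ at time $t$, and set
\[
\mu^n_t:=\frac1n\,\hat\mu^n_{tn^{\alpha-1}} .
\]
The main theorem of \cite{GMSS} says that $\mu^n$ converges to a process $\mu$
characterized by a martingale problem (Theorems \ref{thm:mp} and \ref{thm:conv}
below). Our purpose is to give a simpler proof of it. We also derive its
consequences for the Lamperti--Kiu transform of $\mu$ and for the Site Frequency
Spectrum (SFS).

The idea is as follows. Mark each individual independently with probability $q$,
and call a block marked if it contains a marked individual. After a $k$-event,
the number of marked blocks is the number of boxes hit by the blocks that were
marked before it. Neither the block sizes nor the unmarked blocks play any role.
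If there are about $nu$ marked blocks and $k\approx nx$, the new number is about
$nG_x(u)$, where
\begin{equation}\label{defG}
G_x(u):=x\,\E\big(1-e^{-\Gamma u/x}\big),\qquad x>0,\ u\ge0 .
\end{equation}
As $q$ varies, the mean number of marked blocks determines the number of blocks
of each size. The whole limiting process is thus obtained by composing the real
functions $G_x$. These are $1$-Lipschitz, and this one property lets us construct
the limit, prove uniqueness for the martingale problem, and prove convergence.

\subsection{Earlier work}

Scaling limits for the total number of blocks of various coalescents were
obtained by Haas and Miermont \cite{HM}, Gaiser and M\"ohle \cite{GM}, and
M\"ohle and Vetter \cite{MV}. For the theorems below, the only earlier proof we
know is that of \cite{GMSS}. It establishes the convergence of the generators
through Stein's method and covariance estimates for balls of several sizes. It
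then uses a tightness criterion for the $M_1$ topology, a study of the
discontinuities of limit points, and a general uniqueness theorem for martingale
problems with jumps. None of these steps is needed here.

We do borrow from \cite{GMSS} the Poisson description of the coagulation operator
and the formula for its generating function (Section 5.1 there), of which
\eqref{conj} below is a rearrangement. We also follow that paper in bounding the
effect of large $k$ by the collision probability, and in controlling the branch
lengths through the fact that a $k$-event leaves at most $k$ blocks. Its Theorem
5 describes the normalized and time-changed limit by a Poisson-driven flow, once
convergence is known. Here we build a flow first, in the original time scale, and
compare the coalescent with it.

Our coordinates have a deterministic precedent in the work of Miller and Pitters
\cite{MP} on Beta-coalescents. They observed that, in the hydrodynamic limit, the
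number of blocks minus the generating function of the block sizes solves the same
differential equation as the number of blocks. Composition of Laplace exponents
is also familiar from continuous-state branching processes, see Bertoin and Le
Gall \cite{BLG}.

The other ingredients are classical: Poissonization of urn schemes (see
\cite{GHP}), summation of one-step errors as in the analysis of stable numerical
schemes, the resolvent argument for uniqueness (\cite{EK}, Theorem 4.4.1), and
Lamperti's time change \cite{L}, extended to $\R^d$ in \cite{ACGZ} and to normed
spaces in \cite{SH}. We prove what we need of each, and no result of the works
just cited is assumed.

\section{Main results}

\subsection{Notation}

We write $|\cdot|$ for the $\ell^1$ norm on sequences $\bz=(z(1),z(2),\dots)$,
and we equip with this norm the sets
\[
\cZ:=\Big\{\bz\in\R_+^\N:\sum_i iz(i)=1\Big\},\qquad
\bZ:=\Big\{\bz\in\R_+^\N:\sum_i iz(i)\le1\Big\}.
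\]
The process $\mu^n$ lives in $\cZ_n$, the set of $\bz\in\cZ$ such that $n\bz$ has
integer coordinates. For $\lambda\in[0,1]$, put
$\psi_\lambda(\bz):=\sum_i z(i)\lambda^i$. The class $\cT$ of test functions
consists of all
\[
f(\bz)=F\big(\psi_{\lambda_1}(\bz),\dots,\psi_{\lambda_K}(\bz)\big),
\]
where $K\in\N$, $\lambda_1,\dots,\lambda_K\in[0,1]$ and $F$ is Lipschitz on
$[0,1]^K$. Finally, let $\pi(dx):=\rho x^{-\alpha}dx$ on $(0,\infty)$. Since
$0<\alpha<1$,
\begin{equation}\label{levy}
\int_0^\infty(1\wedge x^{-1})\,\pi(dx)<\infty .
\end{equation}

\subsection{A martingale problem and the convergence theorem}

For $x>0$, the coagulation operator $\cC^x$ of \cite{GMSS} is given by
\begin{equation}\label{defC}
\cC^x(\bz)(\ell):=x\,\E\bigg(e^{-|\bz|\Gamma/x}
\sum_{y_1+2y_2+\dots+\ell y_\ell=\ell}\ \prod_{i=1}^\ell
\frac{(z(i)\Gamma/x)^{y_i}}{y_i!}\bigg),\qquad \ell\in\N,
\end{equation}
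where the $y_i$ range over the non-negative integers.

\begin{theorem}[Martingale problem; \cite{GMSS}, Theorem 1]\label{thm:mp}
For $f\in\cT$ and $\bz\in\cZ$, the integral
\[
\cA f(\bz):=\int_0^\infty\big(f(\cC^x(\bz))-f(\bz)\big)\,\pi(dx)
\]
converges absolutely. For each $\bz\in\cZ$, there is a c\`adl\`ag $\cZ$-valued
process $\mu$, unique in law, such that $\mu_0=\bz$ and
$f(\mu_t)-\int_0^t\cA f(\mu_s)\,ds$ is a martingale for all $f\in\cT$.
\end{theorem}

\begin{theorem}[Convergence]\label{thm:conv}
Let $\mu^n_0=\bz_n\in\cZ_n$ with $\bz_n\to\bz\in\cZ$, and let $\mu$ be the
process of Theorem \ref{thm:mp} started at $\bz$. These processes can be defined
on one probability space in such a way that, for every $T>0$,
\[
\lim_{n\to\infty}\E\Big(\sup_{t\le T}|\mu^n_t-\mu_t|\Big)=0 .
\]
In particular, $\mu^n\Longrightarrow\mu$ in $D([0,T],\cZ)$, for both the $J_1$
and the $M_1$ topology.
\end{theorem}

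The $M_1$ statement is Theorem 2 of \cite{GMSS}.

\subsection{Self-similarity}

We will see that $\mu$ can be started from any point $\bz$ of the cone
$\bigcup_{c>0}c\cZ$. Denote its law by $\P_\bz$ and its filtration by $(\cF_t)$.
As in \cite{GMSS}, set
\begin{equation}\label{clock}
A_t:=\inf\Big\{s>0:\int_0^s|\mu_v|^{1-\alpha}dv>t\Big\},\qquad
\xi_t:=-\log|\mu_{A_t}|,\qquad \theta_t:=\frac{\mu_{A_t}}{|\mu_{A_t}|}.
\end{equation}

\begin{theorem}[Lamperti--Kiu transform; cf.\ \cite{GMSS}, Theorem 3]
\label{thm:lamperti}
For $c>0$, the law of $(c\mu_{c^{1-\alpha}t};t\ge0)$ under $\P_\bz$ is
$\P_{c\bz}$. The times $A_t$ are finite, $\xi-\xi_0$ is a subordinator, and
$(\xi,\theta)$ is a Markov additive process: for bounded measurable $f$,
\begin{equation}\label{map}
\E_\bz\big(f(\xi_{s+t}-\xi_s,\theta_{s+t})\,\big|\,\cF_{A_s}\big)
=\E_{\theta_s}\big(f(\xi_t,\theta_t)\big).
\end{equation}
Moreover, $A_u=\int_0^ue^{(1-\alpha)\xi_s}ds$, and
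$\mu_t=\theta_{\tau_t}e^{-\xi_{\tau_t}}$ where $\tau$ is the inverse of $A$.
\end{theorem}

\subsection{Site Frequency Spectrum}

Start from $n$ singletons, so that $\bz_n=\bz=(1,0,0,\dots)$. Let mutations fall
at rate $r>0$ on the branches of the coalescent tree, each at a new site. For
$i<n$, let $n^\alpha F_n(i)$ be the number of mutations carried by exactly $i$
individuals, and put $F_n(i):=0$ for $i\ge n$.

\begin{theorem}[cf.\ \cite{GMSS}, Theorem 4]\label{thm:sfs}
As $n\to\infty$, in distribution in $\ell^1$,
\[
F_n\Longrightarrow r\int_0^\infty\mu_s\,ds
=r\int_0^\infty\theta_u\,e^{-\alpha\xi_u}\,du .
\]
In particular, $|F_n|\Longrightarrow r\int_0^\infty e^{-\alpha\xi_u}du$.
\end{theorem}

\begin{remark}
The last two statements correct a sign. In the arXiv version of \cite{GMSS},
$\tau$ is written as the inverse of $\int_0^ue^{(\alpha-1)\xi_s}ds$, which leads
to the exponent $\alpha-2$ in place of $-\alpha$ in Theorem \ref{thm:sfs}.
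Definition \eqref{clock}, which is the same in both papers, forces
$dA_u=|\mu_{A_u}|^{\alpha-1}du=e^{(1-\alpha)\xi_u}du$. The limit
$r\int_0^\infty\mu_s\,ds$ is the one found in \cite{GMSS}.
\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:urn} introduces a distance based on subsampling and proves two
lemmas on a single merging event. In Section \ref{sec:mp} we construct $\mu$ and
prove Theorem \ref{thm:mp}. Theorem \ref{thm:conv} is proved in Section
\ref{sec:conv}. Sections \ref{sec:ss} and \ref{sec:sfs} treat self-similarity and
the SFS.

\section{Urn estimates}\label{sec:urn}

\subsection{Subsampling and the coagulation operator}

For $\bz,\bz'\in\bZ$ and $q\in[0,1]$, define
\[
\Phi_\bz(q):=\sum_i z(i)\big(1-(1-q)^i\big),\qquad
d(\bz,\bz'):=\int_0^1|\Phi_\bz(q)-\Phi_{\bz'}(q)|\,dq .
\]
When $\bz\in\cZ_n$, $n\Phi_\bz(q)$ is the mean number of marked blocks considered
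in the introduction. Since $0\le1-(1-q)^i\le iq$, we have
\begin{equation}\label{Phi}
0\le\Phi_\bz(q)\le q,\qquad
\lim_{q\downarrow0}\frac{\Phi_\bz(q)}q=\sum_i iz(i).
\end{equation}
Also, $\Phi_\bz(1)=|\bz|$ and
\begin{equation}\label{psiPhi}
\Phi_\bz(q)=\psi_1(\bz)-\psi_{1-q}(\bz),\qquad
\psi_\lambda(\bz)=\Phi_\bz(1)-\Phi_\bz(1-\lambda).
\end{equation}
Hence the continuous function $\Phi_\bz$ determines $\bz$, and $d$ is a distance,
with $d(\bz,\bz')\le1\wedge|\bz-\bz'|$.

The set $\bZ$ is compact in $\ell^1$, because it is closed and bounded and its
elements satisfy $\sum_{i>I}z(i)\le1/I$. So, for $\varepsilon>0$, the continuous
function $d$ is bounded away from $0$ on the compact set of pairs with
$|\bz-\bz'|\ge\varepsilon$. This gives a constant $C_\varepsilon$ such that
\begin{equation}\label{equiv}
|\bz-\bz'|\le\varepsilon+C_\varepsilon\,d(\bz,\bz'),\qquad \bz,\bz'\in\bZ .
\end{equation}

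Next, consider the functions \eqref{defG}. With $V=\Gamma u/x$, the derivatives
$\partial_uG_x(u)=\E(\Gamma e^{-V})$ and
$\partial_xG_x(u)=\E(1-(1+V)e^{-V})$ lie in $[0,1]$. Thus $G_x(u)$ is
$1$-Lipschitz in each of its two variables. From
$v-v^2\le1-e^{-v}\le v\wedge1$, we also get
\begin{equation}\label{Gbound}
0\le G_x(u)\le u\wedge x,\qquad u-G_x(u)\le\gamma u^2/x .
\end{equation}

\begin{lemma}\label{lem:C}
The operator $\cC^x$ maps $\cZ$ into $\cZ$, and
\begin{equation}\label{conj}
\Phi_{\cC^x(\bz)}=G_x\circ\Phi_\bz .
\end{equation}
Consequently, $d(\cC^x(\bz),\cC^{x'}(\bz'))\le d(\bz,\bz')+|x-x'|$.
\end{lemma}

\begin{proof}
Given $\Gamma$, let $Y_1,Y_2,\dots$ be independent Poisson variables with means
$\Gamma z(i)/x$, and let $Y:=\sum_i iY_i$. Formula \eqref{defC} reads
$\cC^x(\bz)(\ell)=x\P(Y=\ell)$. Therefore
$\sum_\ell\ell\,\cC^x(\bz)(\ell)=x\E(Y)=1$, and
\[
\Phi_{\cC^x(\bz)}(q)=x\,\E\big(1-(1-q)^Y\big)
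=x\,\E\big(1-e^{-\Gamma\Phi_\bz(q)/x}\big).
\]
The last claim follows from the Lipschitz property of $G$.
\end{proof}

\subsection{One merging event}

By Chebyshev's inequality, the probability that two given blocks share a box in a
$k$-event is
\begin{equation}\label{pair}
\E\Big(\sum_{j=1}^k\frac{w_j^2}{s_k^2}\Big)
\le\frac4{k^2}\,\E\Big(\sum_{j=1}^kw_j^2\Big)+\P\Big(s_k<\frac k2\Big)
\le\frac{8\gamma}k .
\end{equation}
For $\bz\in\cZ_n$, let $\Lambda^{k,n}(\bz)\in\cZ_n$ be the random state reached
from $\bz$ by one $k$-event.

\begin{lemma}\label{lem:urn}
For all $k,n\in\N$, $\bz\in\cZ_n$ and $x>0$,
\begin{align}
\E\,d\big(\Lambda^{k,n}(\bz),\bz\big)&\le\frac{4\gamma n}k,\label{far}\\
\E\,d\big(\Lambda^{k,n}(\bz),\cC^x(\bz)\big)
&\le\frac3{\sqrt n}+\sqrt{\frac\gamma k}+\Big|\frac kn-x\Big| .\label{near}
\end{align}
\end{lemma}

\begin{proof}
Fix $q\in[0,1]$ and put $u:=\Phi_\bz(q)\le1$. Mark each individual with
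probability $q$, independently of the others and of the $k$-event. Let $N$ and
$B$ be the numbers of marked blocks before and after the event. Then $N$ is a sum
of independent Bernoulli variables, with $\E(N)=nu$ and $\Var(N)\le n$. If
$\mathcal H$ is the $\sigma$-field generated by the weights and by the allocation
of the blocks to the boxes, then
\begin{equation}\label{cond}
\E(N\,|\,\mathcal H)=n\Phi_\bz(q),\qquad
\E(B\,|\,\mathcal H)=n\Phi_{\Lambda^{k,n}(\bz)}(q).
\end{equation}
The difference $N-B$ lies between $0$ and the number of pairs of blocks sharing a
box. By \eqref{pair}, its mean is at most $4\gamma n^2/k$. Using \eqref{cond},
dividing by $n$ and integrating over $q$, we get \eqref{far}.

For \eqref{near}, throw an infinite sequence of balls into the $k$ weighted
boxes, independently of $N$, and let $O_j$ be the number of boxes hit by the
first $j$ balls. Then $B$ has the law of $O_N$, and $|O_j-O_{j'}|\le|j-j'|$.
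Given the weights, let $N'$ be a Poisson variable with mean $nus_k/k$,
independent of the throws. We have
\[
\E(N')=nu,\qquad \Var(N')=nu+\frac{n^2u^2\Var(\Gamma)}k\le n+\frac{\gamma n^2}k .
\]
Given the weights, the first $N'$ balls fill the boxes with independent Poisson
numbers of balls, of means $nuw_j/k$. As the weights are i.i.d., these numbers
are \emph{unconditionally} i.i.d. Hence $O_{N'}$ is binomial, with mean
$k\E(1-e^{-nu\Gamma/k})=nG_{k/n}(u)\le n$, and so with variance at most $n$. By
\eqref{cond} and Jensen's inequality,
\begin{align*}
n\,\E\big|\Phi_{\Lambda^{k,n}(\bz)}(q)-G_{k/n}(u)\big|
&\le\E\big|O_N-\E(O_{N'})\big|\\
&\le\E|N-nu|+\E|N'-nu|+\E\big|O_{N'}-\E(O_{N'})\big|\\
&\le3\sqrt n+n\sqrt{\gamma/k}.
\end{align*}
Divide by $n$, integrate over $q$ and use \eqref{conj}. This proves \eqref{near}
for $x=k/n$. The last claim of Lemma \ref{lem:C} extends it to every $x$.
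\end{proof}

\section{Martingale problem. Proof of Theorem \ref{thm:mp}}\label{sec:mp}

\subsection{Construction of the limiting process}

Let $\Pi$ be a Poisson point process on $(0,\infty)^2$ with intensity
$dt\otimes\pi(dx)$, and let $(\cF_t)$ be the usual augmentation of its
filtration. By \eqref{levy}, almost surely, the sums
\[
\sigma_T^M:=\sum_{(t,x)\in\Pi:\ t\le T,\ x>M}\frac1x,\qquad T,M\ge0,
\]
are all finite, and therefore $\sigma^M_T\to0$ as $M\to\infty$.

There are finitely many atoms $(s,x)$ with $s\le t$ and $x\le M$. Let
$\varphi^M_t$ be the composition of the corresponding functions $G_x$, the
earliest being applied first. Given $\bz\in\cZ$, let $\mu^{[M]}_t$ be obtained by
applying the corresponding operators $\cC^x$ to $\bz$ in the same order. By
\eqref{conj}, $\Phi_{\mu^{[M]}_t}=\varphi^M_t\circ\Phi_\bz$.

\begin{proposition}\label{prop:flow}
Almost surely, as $M\to\infty$, each $\varphi^M_t$ converges pointwise to a
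$1$-Lipschitz function $\varphi_t$ with $0\le\varphi_t(u)\le u$, and $\mu^{[M]}$
converges in $\ell^1$, uniformly on bounded time intervals. The limit $\mu$ is a
c\`adl\`ag strong Markov process in $\cZ$, and
\begin{equation}\label{flow}
\Phi_{\mu_t}=\varphi_t\circ\Phi_\bz,\qquad t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Inserting one more factor $G_x$ into a composition changes its value at $u$ by at
most $\gamma u^2/x$. This follows from \eqref{Gbound}, because the argument of
the new factor is at most $u$ and the later factors are $1$-Lipschitz. Hence
\begin{equation}\label{cauchy}
|\varphi^{M'}_t(u)-\varphi^M_t(u)|\le\gamma u^2\sigma^M_T,
\qquad 0\le M\le M',\ t\le T,\ u\ge0 .
\end{equation}
So $\varphi^M_t$ converges, and the limit inherits the stated properties. By
\eqref{cauchy} and \eqref{equiv}, the step functions $\mu^{[M]}$ are uniformly
Cauchy on $[0,T]$ for the $\ell^1$ norm. Their limit $\mu$ is c\`adl\`ag in $\bZ$
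and satisfies \eqref{flow}.

As $\varphi^0_t$ is the identity, \eqref{cauchy} with $M=0$ and $M'\to\infty$
gives $|\Phi_{\mu_t}(q)-\Phi_\bz(q)|\le\gamma q^2\sigma^0_T$ for $t\le T$. The
same bound then holds for $\mu_{t-}$. Divide by $q$ and let $q\downarrow0$. By
\eqref{Phi}, both $\mu_t$ and $\mu_{t-}$ belong to $\cZ$.

Finally, $\varphi_{s+t}=\tilde\varphi_t\circ\varphi_s$ for all $s,t\ge0$, where
$\tilde\varphi$ is built from the atoms after time $s$, shifted back by $s$. This
is clear for finite $M$, and it passes to the limit because the maps are
$1$-Lipschitz. By \eqref{flow}, the strong Markov property of $\mu$ follows from
that of $\Pi$.
\end{proof}

\subsection{Martingale problem}

\begin{proof}[Proof of Theorem \ref{thm:mp}]
A Lipschitz function on a cube extends to a Lipschitz function on the whole
space. So, by \eqref{psiPhi}, $\cT$ is also the class of all functions
\begin{equation}\label{test}
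f(\bz)=F\big(\Phi_\bz(q_1),\dots,\Phi_\bz(q_K)\big),
\end{equation}
with $K\in\N$, $q_1,\dots,q_K\in[0,1]$ and $F$ Lipschitz on $[0,1]^K$. For such
an $f$, \eqref{conj} and \eqref{Gbound} give
$|f(\cC^x(\bz))-f(\bz)|\le C_f(1\wedge x^{-1})$, with $C_f$ independent of $\bz$
and $x$. By \eqref{levy}, the integral $\cA f$ converges absolutely and defines a
bounded continuous function. It is the uniform limit of the functions $\cA^Mf$
obtained by integrating over $x\le M$ only.

\medskip
{\bf Step 1. Existence.} The process $\mu^{[M]}$ is a Markov jump process with
bounded generator $\cA^M$. Hence
$f(\mu^{[M]}_t)-\int_0^t\cA^Mf(\mu^{[M]}_s)\,ds$ is an $(\cF_t)$-martingale.
Letting $M\to\infty$, bounded convergence shows that $\mu$ solves the martingale
problem.

\medskip
{\bf Step 2. Uniqueness.} Let $(P_t)$ be the semigroup of $\mu$. Take $f$ as in
\eqref{test} and $a>0$, and put $g:=\int_0^\infty e^{-at}P_tf\,dt$. By
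\eqref{flow}, $g$ has the form \eqref{test}, with $F$ replaced by
\[
(u_1,\dots,u_K)\mapsto\int_0^\infty e^{-at}\,
\E F\big(\varphi_t(u_1),\dots,\varphi_t(u_K)\big)\,dt .
\]
This function is Lipschitz since every $\varphi_t$ is $1$-Lipschitz. Thus
$g\in\cT$. By Step 1, the right derivative of $t\mapsto P_tg(\bz)$ at $0$ is
$\cA g(\bz)$. Since $P_tg=e^{at}\int_t^\infty e^{-as}P_sf\,ds$, it is also
$ag(\bz)-f(\bz)$. Therefore $ag-\cA g=f$.

Now let $\nu$ be any c\`adl\`ag solution, let $s\ge0$, and let $H$ be a bounded
measurable function of $(\nu_v;v\le s)$. The martingale property gives
\[
\E\big(Hg(\nu_{s+t})\big)-\int_0^t\E\big(H\cA g(\nu_{s+v})\big)\,dv
=\E\big(Hg(\nu_s)\big).
\]
Integrating against $ae^{-at}dt$, we find
\[
\int_0^\infty e^{-at}\,\E\big(Hf(\nu_{s+t})\big)\,dt=\E\big(Hg(\nu_s)\big)
=\int_0^\infty e^{-at}\,\E\big(HP_tf(\nu_s)\big)\,dt .
\]
This holds for all $a>0$, and a bounded right-continuous function is determined
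by its Laplace transform. So $\E(Hf(\nu_{s+t}))=\E(HP_tf(\nu_s))$ for all $t$.
Viewed on the compact set $\bZ$, the class $\cT$ is an algebra of continuous
functions that contains the constants and separates points. By the
Stone--Weierstrass theorem, it determines probability measures. Hence $\nu$ is a
Markov process with semigroup $(P_t)$, and it has the law of $\mu$.
\end{proof}

\section{Convergence to the limiting process. Proof of Theorem \ref{thm:conv}}
\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
{\bf Step 1. The coupling.} Put $S(k):=R(1)+\dots+R(k)$ and
\[
k_n(x):=\min\big\{k\in\N:\ n^{\alpha-1}S(k)\ge\pi((0,x])\big\},
\qquad\text{where }\ \pi((0,x])=\frac{\rho x^{1-\alpha}}{1-\alpha}.
\]
The map $x\mapsto\pi((0,x])$ sends $\pi$ to Lebesgue measure, so
\begin{equation}\label{rates}
\pi(\{x:k_n(x)=k\})=n^{\alpha-1}R(k).
\end{equation}
By Assumptions \ref{ass}, $n^{\alpha-1}S(\lfloor ny\rfloor)\to\pi((0,y])$ for
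every $y>0$, and $S(k)/k^{1-\alpha}$ is bounded. These two facts give,
respectively,
\begin{equation}\label{kn}
\lim_{n\to\infty}\frac{k_n(x)}n=x\qquad\text{and}\qquad\frac{k_n(x)}n\ge c_0x,
\end{equation}
where $c_0>0$ depends on neither $n$ nor $x$.

To each atom $(t,x)$ of $\Pi$, attach independently a set of $k_n(x)$ weights and
the throws of $n$ balls into the corresponding boxes. Start from a partition with
state $\bz_n$. At each atom, let the $j$th block, in order of least elements,
follow the $j$th ball, and merge the blocks that share a box. By \eqref{pair},
\eqref{rates} and $\sum_kR(k)/k<\infty$, only finitely many atoms before time $T$
send two of their $n$ balls to the same box. The process is thus well defined. By
\eqref{rates}, it undergoes $k$-events at rate $n^{\alpha-1}R(k)$, so we may take
it as $\mu^n$.

\medskip
{\bf Step 2. Summing the errors.} Fix $M$ and let
$D_t:=d(\mu^n_t,\mu^{[M]}_t)$. On $[0,T]$, this is a step function with finitely
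many jumps, all at times of atoms. At an atom $(t,x)$, we have
\[
D_t-D_{t-}\le
\begin{cases}
d\big(\mu^n_t,\cC^x(\mu^n_{t-})\big)&\text{if }x\le M,\\[2pt]
d\big(\mu^n_t,\mu^n_{t-}\big)&\text{if }x>M.
\end{cases}
\]
Both bounds follow from the triangle inequality. In the first case
$\mu^{[M]}_t=\cC^x(\mu^{[M]}_{t-})$, and $\cC^x$ does not increase $d$ by Lemma
\ref{lem:C}. In the second case $\mu^{[M]}$ does not move.

Sum these non-negative bounds over the atoms with $t\le T$. At such an atom,
$\mu^n_t=\Lambda^{k_n(x),n}(\mu^n_{t-})$, and the estimates of Lemma
\ref{lem:urn} are uniform in the state $\mu^n_{t-}$. The compensation formula for
the marked Poisson process, together with $d\le1$, gives
\begin{align*}
\E\Big(\sup_{t\le T}D_t\Big)\le d(\bz_n,\bz)
&+T\int_0^M1\wedge\bigg(\frac3{\sqrt n}+\sqrt{\frac\gamma{k_n(x)}}
+\Big|\frac{k_n(x)}n-x\Big|\bigg)\,\pi(dx)\\
&+T\int_M^\infty\frac{4\gamma n}{k_n(x)}\,\pi(dx).
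\end{align*}
By \eqref{kn} and bounded convergence, the first integral tends to $0$ as
$n\to\infty$. By \eqref{kn} again, the second is at most
$4\gamma\rho M^{-\alpha}/(c_0\alpha)$. Hence
\[
\limsup_{n\to\infty}\E\Big(\sup_{t\le T}d(\mu^n_t,\mu_t)\Big)
\le\frac{4\gamma\rho T}{c_0\alpha M^{\alpha}}
+\E\Big(\sup_{t\le T}d(\mu^{[M]}_t,\mu_t)\Big).
\]
By Proposition \ref{prop:flow} and bounded convergence, the right-hand side
vanishes as $M\to\infty$. Inequality \eqref{equiv} then allows us to replace $d$
by the $\ell^1$ distance. The last assertion of the theorem follows because the
uniform distance dominates the $J_1$ and $M_1$ distances.
\end{proof}

\section{Self-similarity. Proof of Theorem \ref{thm:lamperti}}\label{sec:ss}

\begin{proof}[Proof of Theorem \ref{thm:lamperti}]
{\bf Step 1. Scaling.} For $c>0$, the map $(t,x)\mapsto(c^{\alpha-1}t,cx)$
preserves $dt\otimes\pi(dx)$. Since $G_{cx}(cu)=cG_x(u)$, the functions
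$\varphi'_t$ built from the image of $\Pi$ satisfy
$\varphi'_t(cu)=c\varphi_{c^{1-\alpha}t}(u)$. Thus
$\mu'_t:=c\mu_{c^{1-\alpha}t}$ satisfies
$\Phi_{\mu'_t}=\varphi'_t\circ\Phi_{c\bz}$. This shows that \eqref{flow} defines
a process from every starting point in $\bigcup_{c>0}c\cZ$, and that this process
has the stated scaling property. It is strong Markov for the same reason as
before.

Put $\tau_t:=\int_0^t|\mu_v|^{1-\alpha}dv$. The corresponding clock of $\mu'$ is
$\tau'_t=\tau_{c^{1-\alpha}t}$.

\medskip
{\bf Step 2. The clock is unbounded.} The process $|\mu_t|=\varphi_t(|\bz|)$ is
non-increasing, and its law depends only on $|\bz|$. It is positive because
$\sum_i i\mu_t(i)$ is constant. It tends to $0$ because, by \eqref{Gbound}, it is
at most $x$ after any atom $(s,x)$. So the stopping times
\[
\zeta_0:=0,\qquad\zeta_{j+1}:=\inf\{t:|\mu_t|\le|\mu_{\zeta_j}|/2\}
\]
are finite, and they increase strictly by right-continuity. By Step 1, the law of
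$\tau_{\zeta_1}$ does not depend on the starting point. By the strong Markov
property, the positive variables $\tau_{\zeta_{j+1}}-\tau_{\zeta_j}$ are then
i.i.d. Hence $\tau_\infty=\infty$ almost surely.

\medskip
{\bf Step 3. The time change.} It follows that $\tau$ is a continuous increasing
bijection of $\R_+$, with inverse $A$, and that the $A_t$ are finite stopping
times. This gives $\mu_t=\theta_{\tau_t}e^{-\xi_{\tau_t}}$. The substitution
$s=\tau_v$ gives
\[
\int_0^ue^{(1-\alpha)\xi_s}ds
=\int_0^{A_u}|\mu_v|^{\alpha-1}|\mu_v|^{1-\alpha}dv=A_u .
\]
In Step 1, the inverse $A'$ of $\tau'$ satisfies $\mu'_{A'_t}=c\mu_{A_t}$.
Together with the strong Markov property at $A_s$, this shows that, given
$\cF_{A_s}$, the process $(\mu_{A_{s+t}}/|\mu_{A_s}|;t\ge0)$ has the law of
$(\mu_{A_t};t\ge0)$ under $\P_{\theta_s}$. This proves \eqref{map}. Since
$|\theta_s|=1$, the law of $\xi$ under $\P_{\theta_s}$ does not depend on
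$\theta_s$. So the non-decreasing c\`adl\`ag process $\xi$ has stationary
independent increments.
\end{proof}

\section{Site frequency spectrum. Proof of Theorem \ref{thm:sfs}}\label{sec:sfs}

We work with the coupling of Theorem \ref{thm:conv}. Let
$\bT_n:=\inf\{t:|\mu^n_t|=1/n\}$, and put
\[
L_n:=\int_0^{\bT_n}\mu^n_t\,dt,\qquad L:=\int_0^\infty\mu_t\,dt .
\]
In the original time scale, $n^\alpha L_n(i)$ is the total length of the branches
with $i$ descendants.

\begin{proposition}\label{prop:length}
We have $\E|L|<\infty$ and $\E|L_n-L|\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Fix $b$ with $R(b)>0$. After the first $b$-event, at most $b$ blocks remain. Each
later $b$-event sends all of them to its heaviest box with probability at least
$b^{-b}$. Therefore $\E(\bT_n)\le n^{1-\alpha}(1+b^b)/R(b)$.

There is $c_1>0$ such that $S(j)\ge c_1j^{1-\alpha}$ for all $j\ge b$. More than
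$j$ blocks can remain at time $t$ only if no $k$-event with $k\le j$ has
occurred. Hence
\[
\P(n|\mu^n_t|>j)\le e^{-tn^{\alpha-1}S(j)}\le e^{-c_1t(j/n)^{1-\alpha}},
\qquad j\ge b .
\]
Summing over $b\le j\le n$ and comparing the sum with an integral, we get
\[
\E\Big(\big(|\mu^n_t|-b/n\big)^+\Big)\le h(t):=\int_0^1e^{-c_1tx^{1-\alpha}}dx,
\qquad\text{where}\quad\int_0^\infty h(t)\,dt=\frac1{c_1\alpha}.
\]
Letting $n\to\infty$ in the first inequality gives $\E|\mu_t|\le h(t)$, so
$\E|L|<\infty$. Now split the integrals defining $L_n$ and $L$ at a time $T$.
Since $|\mu^n_t|=1/n$ for $t\ge\bT_n$,
\[
\E|L_n-L|\le T\,\E\Big(\sup_{t\le T}|\mu^n_t-\mu_t|\Big)+\frac Tn
+\frac bn\,\E(\bT_n)+2\int_T^\infty h(t)\,dt .
\]
Let $n\to\infty$, using Theorem \ref{thm:conv}, and then let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sfs}]
Given the coalescent, $n^\alpha F_n(i)$ is a Poisson variable with mean
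$rn^\alpha L_n(i)$. Fix $I\in\N$. Using its variance for $i\le I$ and its mean
for $i>I$, we obtain
\[
\E|F_n-rL_n|\le\sum_{i\le I}\sqrt{rn^{-\alpha}\,\E L_n(i)}
+2r\sum_{i>I}\E L_n(i).
\]
By Proposition \ref{prop:length}, the right-hand side tends to
$2r\sum_{i>I}\E L(i)$ as $n\to\infty$, and this tends to $0$ as $I\to\infty$.
Hence $\E|F_n-rL|\to0$, which implies the convergence in distribution of $F_n$
and of $|F_n|$. Finally, by Theorem \ref{thm:lamperti}, the substitution $t=A_u$
gives
\[
L=\int_0^\infty\theta_ue^{-\xi_u}\,e^{(1-\alpha)\xi_u}\,du
=\int_0^\infty\theta_ue^{-\alpha\xi_u}\,du .\qedhere
\]
\end{proof}

\end{document}
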